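\documentclass[aps,prx,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\head}[1]{\begin{center}\textit{#1}\end{center}}

\begin{document}
\title{Failure of Two-Dimensional Diffusion in the Bilayer Dimer Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of the bilayer dimer model at finite flux indicate that its Hopf charge moves along one-dimensional tubes whose lifetime grows with system size. We study this effect analytically. For stochastic plaquette dynamics in any homogeneous state of nonzero, non-maximal flux density, we prove that the time-integrated return probability of the corner charge outgrows the logarithm of two-dimensional diffusion. We further prove an inequality between two local autocorrelations. In time-integrated form and up to logarithms, it forces one of them to decay no faster than $t^{-3/4}$, or $t^{-2/3}$ for flux along a lattice axis. On an $L\times L$ torus with $n$ tubes, we show that the position of the charge pattern survives for a time of at least $n^2L^2/4\pi^2$, which is of order $L^4$ at the simulated flux. We also obtain bounds for the exact quantum dynamics. Finally, a non-rigorous hydrodynamic calculation predicts that the tubes are not permanently stable in the thermodynamic limit: they broaden as $\sqrt{\ln t}$, and the return probability decays as $(t\ln t)^{-1/2}$.
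\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Kinetic constraints can split the Hilbert space of a many-body system into many sectors~\cite{sala,khemani} and can change its hydrodynamics~\cite{gromov}. An unusual example was found by Feldmeier, Pollmann and Knap in the dimer model on a square bilayer~\cite{fpk}. Plaquette flips in this model conserve a Hopf number~\cite{freedman,bednik}, which is a sum of local corner charges. In automaton simulations at one finite flux density, these charges diffused only along tubes parallel to the flux. From the dependence on system size, Ref.~\cite{fpk} inferred that the tubes persist forever in the thermodynamic limit.

To our knowledge, this two-dimensional effect has so far had neither a proof nor a quantitative theory. The tracer description of Ref.~\cite{tracer} covers the quasi-one-dimensional version of the model, and the subdimensional motion found in the cubic dimer model concerns sectors of maximal winding~\cite{steinegger}. Exact results for other two-dimensional models rest on frozen sites~\cite{lehmann} or on conserved patterns of winding loops~\cite{stahl}. The difficulty in the bilayer is that the conservation laws tie the charges to loops which are themselves mobile. In addition, the lattice is non-planar, so that even the static correlations are not known exactly.

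In this work, we prove that the model does not obey ordinary two-dimensional hydrodynamics, and we bound the lifetime of its tubes. The main idea is to sum the charge over a group of neighboring loops, selected by their height relative to a slowly varying average height. Such an operator follows the fast fluctuations of the loops and is therefore almost conserved.

We introduce the model in Sec.~\ref{sec:model} and derive lower bounds on local correlations in the infinite system in Sec.~\ref{sec:bounds}. In Sec.~\ref{sec:life} we bound the motion of the tubes. The results of these sections are rigorous, with proofs in the appendices. In Sec.~\ref{sec:hydro} we use fluctuating hydrodynamics to predict the precise asymptotics, which we compare with the bounds.

\section{Model and Conservation Laws}\label{sec:model}

\head{Dynamics}
We consider close-packed dimers on two coupled square lattices. The operator $\hat h_p$ flips a pair of parallel dimers on the plaquette $p$ and annihilates all other configurations. The gate $\hat U_p=1-\hat h_p^2+\hat h_p$ performs the flip whenever it is possible. We treat three time evolutions:
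\begin{itemize}
\item \textit{Stochastic:} each $\hat U_p$ is applied at unit rate. This also describes the averaged evolution of diagonal operators under Haar-random plaquette gates applied at Poisson times.
\item \textit{Hamiltonian:} $\hat H=-J\sum_p\hat h_p+\hat H_d$, where $\hat H_d$ is any translation invariant diagonal interaction of finite range.
\item \textit{Automaton:} a time step consists of $q$ layers of gates $\hat U_p$, where the plaquettes within a layer share no bonds.
\end{itemize}
We omit hats on diagonal operators.

\head{Loops and heights}
Above each site $\bs r=(x,y)$ of the square lattice lie one even and one odd vertex of the bilayer. We draw an arrow $\bs r\to\pi(\bs r)$ if a dimer joins the even vertex above $\bs r$ to the odd vertex above $\pi(\bs r)$. Dimer configurations then correspond to permutations $\pi$ with $|\pi(\bs r)-\bs r|\le1$. Their cycles are the loops of the transition graph of Ref.~\cite{fpk}, and their fixed points are the interlayer dimers. With $\bs o_{\bs r}=\pi(\bs r)-\bs r$ and $\bs i_{\bs r}=\bs r-\pi^{-1}(\bs r)$, the corner charge is
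\begin{equation}
C_{\bs r}=\tfrac14(-1)^{x+y}\,\bs o_{\bs r}\wedge\bs i_{\bs r},\qquad \bs a\wedge\bs b=a_xb_y-a_yb_x .
\end{equation}

Let $j_\alpha(\bs r)\in\{0,\pm1\}$ be the net number of arrows from $\bs r$ to $\bs r+\bs e_\alpha$. On a torus of even size $L$, the winding numbers $W_\alpha=L^{-1}\sum_{\bs r}j_\alpha(\bs r)$ are conserved, and $\bs w=\bs W/L$ is the flux density. As $\bs j$ has no divergence, it defines an integer height $h_{\bs f}$ on the faces, which is larger by one to the left of a unit of flux than to its right. We label a face by its lower left site and write
\begin{equation}
h_{\bs f}=\bs s\cdot\bs f+u_{\bs f},\qquad \bs s=(-w_y,w_x).
\end{equation}
A flip within a layer changes one height by $\pm1$. A flip between the layers changes no height and no corner charge.

\head{Conservation on each level}
The \textit{level} $\phi_{\bs r}$ is the largest height of the four faces around $\bs r$. For a loop longer than two, this is the height on its left. All corner charges created or removed by a flip lie on the flipped face and have the same level, and for every function $\gamma$,
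\begin{equation}\label{eq:flip}
\Delta\sum_{\bs r}C_{\bs r}\,\gamma(\phi_{\bs r})=0 ,
\end{equation}
where $\Delta$ denotes the change under the move. This is a local form of the invariant of Milet and Saldanha~\cite{milet}, whose coefficients are the chiral subcharges of Ref.~\cite{fpk}.

We also use the \textit{trit} of Ref.~\cite{milet}. It is available at a face if a loop runs along two adjacent sides and the fourth site is a fixed point. The trit moves the loop to the other two sides. It acts on a single level, and for a sign $\tau_{\bs f}=\pm1$,
\begin{equation}\label{eq:trit}
\Delta C_{\bs r}=-\tau_{\bs f}/4\quad\text{on each of the four sites of }\bs f.
\end{equation}
We set $\tau_{\bs f}=0$ if no trit is available. Thus $\tau_{\bs f}$ is the handedness of three mutually perpendicular dimers in a unit cube, and is a second local probe of the Hopf charge. Trits are not part of the dynamics, and we use them only to evaluate static averages. Equations~(\ref{eq:flip}) and (\ref{eq:trit}) are verified in Appendix~\ref{app:moves}.

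\head{Equilibrium states}
The ensemble of Ref.~\cite{fpk} is uniform over a winding sector. In infinite volume, we call a measure an \textit{equilibrium state} if it is invariant under translations of $\pi$ and is uniform when conditioned on the exterior of any finite region. Every subsequential limit of the torus ensembles is of this kind. Throughout, the flux density $\bs w=\av{\bs j}$ satisfies
\begin{equation}
0<|w_x|+|w_y|<1 .
\end{equation}
This includes the simulated value $\bs w=(0.4,0.4)$. Limits of torus ensembles with $W_y=0$ are called \textit{axial}. The notation $\lesssim$ hides constants that depend only on the state and, where relevant, on $J$ or $q$.

A state is \textit{homogeneous} if the spatial average of $\bs j$ equals $\bs w$ almost surely, i.e., if the flux does not phase separate. In that case $\max_{|\bs f|\le R}|u_{\bs f}-u_{\bs 0}|=o(R)$ almost surely, because the rescaled heights are uniformly Lipschitz and the box averages of their gradients converge to $\bs s$. The static roughness
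\begin{equation}
\cV(R)=\max_{|\bs f|_\infty\le6R}\av{(u_{\bs f}-u_{\bs 0})^2}
\end{equation}
is then $o(R^2)$. In a Coulomb phase one expects $\cV(R)\lesssim\ln R$, but we assume this only where stated. Appendix~\ref{app:rho} shows that every homogeneous state has
\begin{equation}\label{eq:rho}
\rho:=\av{\tau_{\bs f}^2}>0 .
\end{equation}

\section{Anomalous Relaxation in the Thermodynamic Limit}\label{sec:bounds}

\subsection{Slow operators}
For a real local diagonal observable $A$ and the stochastic evolution, we define
\begin{equation}
X_A(T)=\int_0^\infty dt\,e^{-t/T}\av{A(t)A(0)} .
\end{equation}
We write $X_C$ and $X_\tau$ for $A=C_{\bs 0}$ and $A=\tau_{\bs 0}$, and $X_j$ for the sum over $A=j_x-w_x$ and $A=j_y-w_y$. Two-dimensional diffusion would give $X_A\lesssim\ln T$, whereas a tail $t^{-\eta}$ with $\eta<1$ gives $X_A\sim T^{1-\eta}$.

For diagonal $F$, let $\nabla_pF$ be its change under $\hat U_p$, and set
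\begin{equation}
\|F\|^2=\av{F^\dagger F},\qquad \cE(F)=\tfrac12\sum_p\|\nabla_pF\|^2 .
\end{equation}
Here $\cE$ is the quadratic form of the nonnegative operator $\mathcal K=-\sum_p\nabla_p$, and $X_A=\av{A\,(T^{-1}+\mathcal K)^{-1}A}$. The Cauchy--Schwarz inequality gives, for any real local $F$,
\begin{equation}\label{eq:var}
X_A(T)\ge\frac{\av{AF}^2}{\|F\|^2/T+\cE(F)} .
\end{equation}
This variational method is standard for lattice gases~\cite{spohn,yau}, and related trial states bound the dynamical exponent of constrained loop models~\cite{dai}.

There is also a quantum version. Different flips lead to different configurations, so $\|[\hat H,F]\|^2=2J^2\cE(F)$. With $\mathcal L=[\hat H,\cdot\,]$, the same argument yields
\begin{equation}\label{eq:varq}
\int_0^\infty\frac{dt}{T}e^{-t/T}\av{A(t)A(0)}=\av{A\,(1+T^2\mathcal L^2)^{-1}A}\ge\frac{\av{AF}^2}{\|F\|^2+2J^2T^2\cE(F)} .
\end{equation}
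The task is thus to construct suitable operators $F$.

\subsection{Corner charges}
Our first result concerns the correlation function simulated in Ref.~\cite{fpk}. \textit{In every homogeneous equilibrium state,}
\begin{equation}\label{eq:C}
\boxed{\ \lim_{T\to\infty}\frac{X_C(T)}{\ln T}=\infty .\ }
\end{equation}
No bound of the form $\av{C_{\bs 0}(t)C_{\bs 0}(0)}\le\text{const}/t$ can therefore hold, however large the constant. This excludes a late crossover to ordinary diffusion with a very small transverse diffusion constant, which no simulation could do.

The mechanism is an approximate dipole conservation. By \eq{eq:flip}, the sum $\sum_{\bs r}C_{\bs r}\phi_{\bs r}$ is conserved. It differs only by local terms from $\sum_{\bs r}C_{\bs r}\bar h_{\bs r}$, where $\bar h_{\bs r}$ is the mean height in a large box around $\bs r$. Under a flip, the latter sum changes by almost the same amount as the transverse dipole moment $\sum_{\bs r}(\bs s\cdot\bs r)C_{\bs r}$. The transverse current is hence a total time derivative up to an arbitrarily small error. The proof is given in Appendix~\ref{app:C}.

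\subsection{Power-law bounds}
To gain a power of $T$, we use the full function $\gamma$ in \eq{eq:flip}. Consider
\begin{equation}\label{eq:Psi}
\Psi=\sum_{\bs r}\chi_{\bs r}\,C_{\bs r}\,\gamma\Bigl(\frac{\phi_{\bs r}-\bar h-a}{b}\Bigr).
\end{equation}
Here $\gamma$ is a bump function, $\chi$ is a smooth cutoff on the scale $\ell$, and $\bar h$ is the mean height in a box of size $R$. The operator $\Psi$ measures the charge in a flexible tube of length $\ell$ that contains of order $b$ levels.

In Appendix~\ref{app:Psi} we prove the following for homogeneous states. If $\Lambda\sqrt{1+\cV(R)}\le b\le\ell\le R$, with $\Lambda$ a large constant, then the offset $a$ can be chosen such that
\begin{equation}\label{eq:slow}
\av{\tau_{\bs f}\Psi}\ge\frac\rho4,\qquad \|\Psi\|^2\lesssim\ell^{\nu-1}b^2,\qquad \cE(\Psi)\lesssim\frac b\ell+\frac{\ell^{\nu-1}}{R^2},
\end{equation}
for the faces $\bs f$ along the axis of the tube. The exponent is
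\begin{equation}
\nu=3\ \text{ in general},\qquad \nu=2\ \text{ for axial states}.
\end{equation}
The improvement in the axial case follows from reflection positivity. No decay of static correlations is assumed.

The width $b$ still involves the unknown roughness. However, a very rough height has large long-wavelength fluctuations, which must themselves relax slowly. For $R\ge2$,
\begin{equation}\label{eq:rough}
\cV(R)\lesssim\sqrt{X_j(T)\ln R}+X_j(T)\,R^2/T .
\end{equation}
Eliminating $\cV$ gives our central result, see Appendix~\ref{app:main}. \textit{In every equilibrium state, homogeneous or not, and for all $T\ge3$,}
\begin{equation}\label{eq:main}
\boxed{\ \bigl[1+X_\tau(T)\bigr]^{\nu}\,\bigl[1+X_j(T)\bigr]\gtrsim\frac{T}{\ln T}.\ }
\end{equation}
Under ordinary hydrodynamics, the left side would grow at most as a power of $\ln T$. Instead, $X_\tau+X_j\gtrsim(T/\ln T)^{1/(\nu+1)}$ at large $T$. This corresponds to a tail $t^{-3/4}$ for any direction of the flux, and to $t^{-2/3}$ for axial states.

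If the state has logarithmic roughness, $\cV(R)\lesssim\ln R$, then the Hopf charge itself must be slow. By \eq{eq:rough} with $T=R^2$, this condition holds in particular if the flux relaxes diffusively, $X_j\lesssim\ln T$. We take $b\propto\sqrt{\ln T}$, $\ell\approx(T/b)^{1/\nu}$ and $R=\sqrt T$ in Eqs.~(\ref{eq:var}) and (\ref{eq:slow}). All terms in the denominator are then $\lesssim b/\ell$, so that
\begin{equation}\label{eq:coulomb}
X_\tau(T)\gtrsim
\begin{cases}
T^{1/3}(\ln T)^{-2/3}&\text{in general},\\
T^{1/2}(\ln T)^{-3/4}&\text{for axial states}.
\end{cases}
\end{equation}
The second line has the exponent of one-dimensional diffusion.

\subsection{Hamiltonian dynamics}
The same operator constrains the closed quantum system. Consider a homogeneous axial state. Let $\ell$ be the power of two in $(T/2,T]$, and let $A$ be the sum of $\tau_{\bs f}$ over $2\ell$ consecutive faces in a row. The memory per face,
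\begin{equation}
P(T)=\frac1{2\ell}\int_0^\infty\frac{dt}{T}\,e^{-t/T}\av{e^{i\hat Ht}Ae^{-i\hat Ht}A},
\end{equation}
measures the charge that remains in its original row. Transverse diffusion would give $P\sim T^{-1/2}$.

We use \eq{eq:slow} with $R=\ell$ and $b=\Lambda\sqrt{1+\cV(T)}$, which is smaller than $\ell$ for large $T$. Translating the row onto the axis of the tube gives $\av{A\Psi}\ge\rho\ell/2$. The denominator of \eq{eq:varq} is $\lesssim\ell b^2$. Hence, for large $T$,
\begin{equation}\label{eq:quantum}
P(T)\gtrsim\frac1{1+\cV(T)} .
\end{equation}
Transverse quantum transport is thus limited by a static property of the classical dimer ensemble. For logarithmic roughness, $P(T)$ decays no faster than $1/\ln T$.

\section{Lifetime of the Tubes}\label{sec:life}

\subsection{Local displacement}
Let $N_{\bs f}(t)$ be the net number of loops that cross the face $\bs f$ up to time $t$. It is the change of $h_{\bs f}$, defined in the quantum case by the time integral of the corresponding current. The displacement of the tubes is $N_{\bs f}/|\bs w|$. In every equilibrium state and for all $R\ge1$,
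\begin{equation}\label{eq:N}
\av{N_{\bs f}(t)^2}\lesssim\cV(R)+t^{2\beta}/R^2 ,
\end{equation}
where $\beta=1/2$ for the stochastic evolution and $\beta=1$ for the Hamiltonian and the automaton (Appendix~\ref{app:life}).

In a homogeneous state, we take $R$ to be an arbitrarily large multiple of $t^{\beta/2}$ and obtain $\av{N_{\bs f}^2}=o(t^\beta)$. The tubes therefore move subdiffusively under all three evolutions. For logarithmic roughness, the choice $R=t^\beta$ gives $\av{N_{\bs f}^2}\lesssim\ln t$.

\subsection{Finite systems}
On the torus, levels are defined modulo $n=\gcd(W_x,W_y)$, which is the number of closed tubes. Let $\bar u$ be the average of $u_{\bs f}$ over the torus, and define
\begin{equation}
\Pi=e^{-2\pi i\bar u/n}\sum_{\bs r}C_{\bs r}\,e^{2\pi i\phi_{\bs r}/n}.
\end{equation}
This operator does not depend on the additive constant in the height. Translation by a lattice unit vector $\bs e$ multiplies it by $-e^{2\pi i\bs s\cdot\bs e/n}$, so its phase records the position of the charge pattern. It does not vanish identically in any winding sector that admits a trit, since a trit changes the sum by a number of modulus one.

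The sum is conserved by \eq{eq:flip}, and each of the $2L^2$ in-layer plaquettes can change $\bar u$ only by $\pm L^{-2}$. Thus $|\nabla_p\Pi|\le2\pi|\Pi|/(nL^2)$, and
\begin{equation}\label{eq:tstar}
\cE(\Pi)\le\frac{\|\Pi\|^2}{t_*},\qquad \boxed{\ t_*=\frac{n^2L^2}{4\pi^2}.\ }
\end{equation}
Jensen's inequality for $e^{-t\mathcal K}$ and the bound $\cos z\ge1-z^2/2$ for $e^{it\mathcal L}$ now give
\begin{equation}\label{eq:life}
\frac{\mathrm{Re}\av{\Pi^\dagger(0)\Pi(t)}}{\|\Pi\|^2}\ge
\begin{cases}
e^{-t/t_*}&\text{stochastic},\\
1-J^2t^2/t_*&\text{Hamiltonian},\\
1-q^2t^2/t_*&\text{automaton}.
\end{cases}
\end{equation}
The last line is derived in Appendix~\ref{app:life}. These bounds need no assumption on the static correlations. They also hold separately in each flip-connected sector with $\Pi\ne0$.

At the flux of Ref.~\cite{fpk}, $n=0.4L$ and $t_*\approx0.004\,L^4$. The pattern thus survives for a time of at least order $L^4$ under stochastic dynamics, far beyond the time $L^2$ needed to diffuse along a tube. For the two unitary evolutions, the proven lifetime is of order $L^2$.

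\section{Connection to Fluctuating Hydrodynamics}\label{sec:hydro}
All bounds above are one-sided. To predict the actual asymptotics, we now \textit{assume} local equilibration and a rough Gaussian height. The argument of this section is not a proof. It extends the tracer picture of Refs.~\cite{fpk,tracer} from particles to lines.

We use coordinates $r_\parallel$ and $r_\perp$ along and across the flux. As for planar dimers~\cite{henley}, the height obeys an Edwards--Wilkinson equation~\cite{ew}. By \eq{eq:flip}, the charge density $c_\phi$ on level $\phi$ has no current to other levels:
\begin{equation}
\partial_tu=\Gamma(K_\parallel\partial_\parallel^2+K_\perp\partial_\perp^2)u+\xi,\qquad
\partial_tc_\phi=D\,\partial_\parallel^2c_\phi+\partial_\parallel\xi_\phi ,
\end{equation}
with equilibrium white noises $\xi$ and $\xi_\phi$. Linear couplings between the two fields are forbidden, since a unit translation reverses $c_\phi$ but not the derivatives of $u$. The leading nonlinear couplings contain derivatives of $u$ and are irrelevant by power counting.

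Level $\phi$ is located at $r_\perp=(\phi-u)/|\bs w|$. Its displacement is Gaussian, and for $r_\parallel^2\lesssim Dt$ its variance is
\begin{equation}
\sigma^2(t)\simeq\frac2{|\bs w|^2}\int\frac{d^2k}{(2\pi)^2}\frac{1-e^{-\Gamma t(K_\parallel k_\parallel^2+K_\perp k_\perp^2)}}{K_\parallel k_\parallel^2+K_\perp k_\perp^2}\simeq\frac{\ln t}{2\pi K|\bs w|^2},
\end{equation}
where $K=\sqrt{K_\parallel K_\perp}$. This logarithm is familiar from tracers in two-dimensional elastic networks~\cite{lizana}. With the static susceptibility $\chi_0$, the smooth part of the corner charge correlation becomes
\begin{equation}\label{eq:hydro}
G(\bs r,t)\simeq\chi_0\,\frac{e^{-r_\parallel^2/4Dt}}{\sqrt{4\pi Dt}}\,\frac{e^{-r_\perp^2/2\sigma^2}}{\sqrt{2\pi\sigma^2}},\qquad
G(\bs 0,t)\simeq\chi_0|\bs w|\sqrt{\frac{K}{4\pi D\,t\ln t}} .
\end{equation}
The tubes should therefore broaden without bound even in the infinite system, in contrast to the expectation of Ref.~\cite{fpk}. The effect is easy to miss numerically. If we estimate $K$ by its value $\pi$ for non-intersecting directed paths~\cite{kos}, then $\sigma^2$ grows by only $0.36$ per decade in time at $\bs w=(0.4,0.4)$.

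On a torus with diagonal or axial flux and for $t\gg L^2$, the uniform mode of $u$ gives $|\bs w|^2\sigma^2\simeq\ln L/(\pi K)+2\Gamma t/L^2$, while $G(\bs 0,t)\sim1/(L\sigma)$. This yields a plateau of height $1/(L\sqrt{\ln L})$ until $t\sim L^2\ln L$. A second $t^{-1/2}$ decay follows and saturates at $t\sim L^4$. Together with \eq{eq:hydro}, these regimes account for the four stages of relaxation reported in Ref.~\cite{fpk}.

The predictions saturate the scaling of \eq{eq:N} and the stochastic lifetime of \eq{eq:life}. They give $X_\tau\sim\sqrt{T/\ln T}$, which exceeds the axial bound in \eq{eq:coulomb} by only $(\ln T)^{1/4}$. Under one further static hypothesis, stated at the end of Appendix~\ref{app:Psi}, our proof yields exactly this lower bound for every direction of the flux.

\section{Conclusion and Outlook}
We have proved that stochastic plaquette dynamics in the bilayer dimer model is incompatible with two-dimensional diffusion at every nonzero, non-maximal flux density, and that the discrepancy is a power of time. We have also obtained explicit lower bounds on the lifetime of the tubes, including for the quantum Hamiltonian.

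Three questions remain open at the rigorous level. The first is the logarithmic roughness of the tilted ensemble. The second is the extension of $\nu=2$ to all directions of the flux. Together they would establish the $t^{-1/2}$ lower bound, up to logarithms, for diagonal flux. The third is a matching upper bound, which would confirm the broadening in \eq{eq:hydro} and requires control of the ergodicity of plaquette flips. Since our arguments rely mainly on \eq{eq:flip}, we expect them to apply to other models whose charges are conserved on the level lines of a height.

\appendix

\section{Proof of Eqs.~(\ref{eq:flip}) and (\ref{eq:trit})}\label{app:moves}
Number the sites of a face $\bs f$ counterclockwise as $1,2,3,4$, starting at the lower left, and let site 1 be even. Lattice symmetries multiply all corner charges by a common sign, so it suffices to treat one move of each type.

Consider the flip from $(1\to2,\,3\to4)$ to $(1\to4,\,3\to2)$. The changes of $\bs o\wedge\bs i$ at the four sites are
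\begin{equation}
(\bs e_y-\bs e_x)\wedge\bs i_1,\quad -\bs o_2\wedge(\bs e_x+\bs e_y),\quad(\bs e_x-\bs e_y)\wedge\bs i_3,\quad\bs o_4\wedge(\bs e_x+\bs e_y).
\end{equation}
Each equals $+1$ if the unchanged arrow in it runs along a side of $\bs f$, and $-1$ otherwise. Any unchanged arrow along a side joins an odd site to an even site. The staggered sum therefore vanishes.

For the trit from $(1\to2\to3,\,4\to4)$ to $(1\to4\to3,\,2\to2)$, the arrows entering 1 and leaving 3 lie outside the face. The changes of $\bs o\wedge\bs i$ are $-1,+1,-1,+1$, so each corner charge decreases by $1/4$.

Both moves lower $h_{\bs f}$ from some value $\phi$ to $\phi-1$. Before the move, any loop longer than two through one of the four sites has $\bs f$ on its left. Afterwards it has $\bs f$ on its right. Its level is $\phi$ in both cases. The charges and levels of all other sites are unchanged.

\section{Proof of \eq{eq:rho}}\label{app:rho}
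\textit{Claim:} In a homogeneous state, almost every configuration can be modified on finitely many bonds so that the block $A$ of 18 vertices above a given $3\times3$ square is matched within itself.

This is a patching statement of the kind proved for three-dimensional dimers in Ref.~\cite{csw}. It implies \eq{eq:rho}. Indeed, the block can be filled with a loop of length eight around a fixed point, which admits a trit. For some fixed box, the modification fits inside the box with positive probability, and all fillings of the box are equally likely.

\textit{Proof:} Choose positive probabilities for the five steps $\bs 0,\pm\bs e_x,\pm\bs e_y$ with mean $\bs w$, and let $\delta$ be the smallest. They define weights $z_e$ on the bonds of the bilayer that sum to one at each vertex. Direct each empty bond from even to odd, with flow $z_e$. Direct each occupied bond from odd to even, with flow $1-z_e$. This flow is conserved, is at least $\delta$ on every bond, and projects to $\bs w-\bs j$.

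We first show that a vertex set $U$ with a finite number $m$ of outgoing bonds is finite or has a finite complement. Let $\mathcal B(N)$ count the boundary bonds of $U$ above $[-N,N]^2$. Take a function $0\le\zeta\le1$ of the planar position that equals one on this square, vanishes outside $[-2N,2N]^2$, and has gradient $O(1/N)$. By conservation, the sum over all bonds of the flow times the increment of $\zeta\,1_U$ vanishes. The boundary bonds contribute at least $\delta\mathcal B(N)-2m$.

For the bonds within $U$, let $U'$ be the set of sites with both vertices in $U$. A site with exactly one vertex in $U$ carries a boundary bond. Up to an error $O(\mathcal B(3N)/N)$, the contribution is thus the sum of $(\bs w-\bs j)\cdot\nabla\zeta$ over the planar bonds within $U'$. On each bond, $j-w$ is the difference of $u$ between the two adjacent faces. Summing by parts, we obtain a sum over faces of $u_{\bs f}-u_{\bs 0}$ times the circulation of $\nabla\zeta$ restricted to $U'$. This circulation is $O(1/N)$. It vanishes unless the face has corners both in and outside $U'$, in which case a boundary bond lies above one of its sides. Since $u_{\bs f}-u_{\bs 0}=o(N)$ on the relevant faces,
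\begin{equation}
\delta\,\mathcal B(N)\le2m+o(1)\,\mathcal B(3N).
\end{equation}
For large $N$, this gives $\mathcal B(N)\le2m/\delta+\mathcal B(3N)/10$. Iterating and using $\mathcal B(N)\lesssim N^2$ shows that $\mathcal B$ is bounded. Hence $U$ or its complement is finite.

Now delete $A$ and all dimers that touch it. This leaves equally many uncovered even and odd vertices. Direct the bonds according to the current matching, and let $U$ be the set reachable outside $A$ from the uncovered even vertices. If $U$ contains an uncovered odd vertex, we exchange empty and occupied bonds along a path to it. This covers two more vertices, and we repeat the step.

Suppose that the procedure gets stuck. Then $U$ has finitely many outgoing bonds in the original orientation. If $U$ is finite, its even vertices outnumber its odd vertices, and the latter include all their neighbors outside $A$. If the complement of $U$ outside $A$ is finite, the same holds for that set with even and odd exchanged. Both cases are impossible, because the interlayer bonds match the exterior of $A$ perfectly. The procedure therefore terminates with all vertices outside $A$ covered.

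\section{Proof of \eq{eq:C}}\label{app:C}
The correlation $\av{C_{\bs r}C_{\bs r'}}$ depends only on $\bs r-\bs r'$. Let $S_C$ be its spectral measure and $\bar C$ the average of $C$ over a box of side $2R+1$. As $R\to\infty$, both $\av{C_{\bs 0}\bar C}$ and $\|\bar C\|^2$ tend to $S_C(\{0\})$, while $\cE(\bar C)\to0$. Thus $X_C\ge T\,S_C(\{0\})$ by \eq{eq:var}, and we may assume that $S_C(\{0\})=0$.

\textit{Static fluctuations.} Divide the faces into four sublattices, within which no two faces share a site. Trits on one sublattice commute and preserve the measure. Given the orbit under these trits, the nonzero $\tau_{\bs f}$ are independent symmetric signs. For real coefficients $m_{\bs r}$ of finite support, \eq{eq:trit} gives $\sum m_{\bs r}C_{\bs r}=\text{const}+\frac12\sum\tau_{\bs f}\bar m_{\bs f}$ on the orbit, where $\bar m_{\bs f}$ is the mean over the sites of $\bs f$. Averaging over the sublattices yields $\|\sum m_{\bs r}C_{\bs r}\|^2\ge(\rho/16)\sum_{\bs f}\bar m_{\bs f}^2$. Equivalently,
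\begin{equation}\label{eq:SC}
dS_C\ge\frac\rho{16}\cos^2\frac{k_x}2\cos^2\frac{k_y}2\,\frac{d^2k}{(2\pi)^2}.
\end{equation}

\textit{Trial operator.} Let $\bar h_{\bs r}=\bs s\cdot\bs r+\bar u_{\bs r}$ be the mean height over $|\bs f-\bs r|_\infty\le R$, and let $B_{\bs r}=C_{\bs r}(\phi_{\bs r}-\bar h_{\bs r})$. With the forward lattice gradient $\nabla$, set
\begin{equation}
F=\sum_{\bs r}\bigl(m_{\bs r}C_{\bs r}+m'_{\bs r}B_{\bs r}\bigr),\qquad m'=\bs s\cdot\nabla m/|\bs s|^2 .
\end{equation}
Rapidly decaying $m$ are admissible in \eq{eq:var} by truncation. For an in-layer flip at $\bs f$, let $\bs d=\sum_{\bs r}(\bs r-\bs f)\Delta C_{\bs r}$. By \eq{eq:flip},
\begin{equation}
\sum_{\bs r}\Delta B_{\bs r}=-\bs d\cdot\bs s-\vartheta,\qquad
\vartheta=\sum_{\bs r}\Delta C_{\bs r}\,(\bar u_{\bs r}-\bar u_{\bs f})\pm\bar C_{\bs f},
\end{equation}
where the box average $\bar C_{\bs f}$ around $\bs f$ is evaluated after the flip. The differences $\bar u_{\bs r}-\bar u_{\bs f}$ are sums of at most two box averages of $\nabla u$. Homogeneity and $S_C(\{0\})=0$ therefore imply $\|\vartheta\|\to0$ as $R\to\infty$. Given $0<\epsilon<1$, we fix $R$ such that $\|\vartheta\|^2\le\epsilon$.

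Up to terms bounded by second differences of $m$ near $\bs f$, we have $\Delta F=\bs d\cdot(\nabla m_{\bs f}-\bs s\,m'_{\bs f})-m'_{\bs f}\vartheta$. The vector in brackets is the component of $\nabla m$ along the flux. By Parseval's identity,
\begin{equation}
\cE(F)\lesssim\int d^2k\,\bigl(k_\parallel^2+\epsilon k^2+c_Rk^4\bigr)|\tilde m(\bs k)|^2 ,
\end{equation}
where only $c_R$ depends on $R$. Choose $k_0\le1$ with $c_Rk_0^2\le\epsilon$. Let $0\le\psi\le1$ be smooth and even, supported in $|\bs k|\le k_0$, and equal to one near the origin. We take
\begin{equation}
\tilde m(\bs k)=\frac{\psi(\bs k)}{T^{-1}+k_\parallel^2+\epsilon k^2},\qquad Y=\int\tilde m\,dS_C,\qquad Z=\int k^2\tilde m\,dS_B ,
\end{equation}
with $S_B$ the spectral measure of $B$. Here $Z\le\|B_{\bs 0}\|^2/\epsilon$ is bounded in $T$. By \eq{eq:SC}, $Y\gtrsim\int\tilde m\,d^2k\gtrsim\epsilon^{-1/2}\ln T$ for large $T$.

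The Cauchy--Schwarz inequality for the joint spectral measure of $C$ and $B$ gives $\av{C_{\bs 0}F}\ge Y-O(\sqrt{YZ})$. Moreover, $\|F\|^2/T\lesssim Y+Z$ because $\tilde m\le T$, and $\cE(F)\lesssim\int\tilde m\,d^2k\lesssim Y$. Equation~(\ref{eq:var}) then gives $\liminf X_C/\ln T\gtrsim\epsilon^{-1/2}$. Since $\epsilon$ was arbitrary, this proves \eq{eq:C}.

\section{Proof of \eq{eq:slow}}\label{app:Psi}
Fix a smooth function $0\le\gamma\le1$ that equals one on $[-1,1]$ and vanishes outside $[-2,2]$. Let $\ell$ be a power of two. Let $\alpha(x)$ be the average of the indicator functions of all intervals of $4\ell$ consecutive integers that contain $[-\ell,\ell]$, and set $\chi_{\bs r}=\alpha(x)\alpha(y)$. Then $\chi$ equals one on $[-\ell,\ell]^2$, vanishes outside $[-3\ell,3\ell]^2$, and has gradient $O(1/\ell)$. Let $\bar h$ be the mean height over $|\bs f|_\infty\le R$.

\textit{Claim:} For each homogeneous state there is a constant $\Lambda$ with the following property. If $\Lambda\sqrt{1+\cV(R)}\le b\le\ell\le R$, there is an offset $|a|\le|\bs w|\ell/2$ such that \eq{eq:slow} holds for all faces in $[-\ell,\ell]^2$ with $|\bs s\cdot\bs f-a|\le1$.

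Such faces exist for every $a$ in this range. For axial states they include a row of length $2\ell$.

\textit{Proof:} Define
\begin{equation}
F_\gamma(a)=\sum_{\bs r}\chi_{\bs r}C_{\bs r}\,\gamma\Bigl(\frac{\phi_{\bs r}-a}{b}\Bigr),\qquad\|F\|_*^2=\Bigl\langle\int_{\mathbb R}da\,F(a)^2\Bigr\rangle ,
\end{equation}
so that \eq{eq:Psi} reads $\Psi_a=F_\gamma(\bar h+a)$. Integration over $a$ removes the nonlocal variable $\bar h$, since $\int da\,\|\Psi_a\|^2=\|F_\gamma\|_*^2$.

\textit{(i) Norm.} We show that, for $\gamma$ and for its derivative $\gamma'$,
\begin{equation}\label{eq:norm}
\|F_\gamma\|_*^2+\|F_{\gamma'}\|_*^2\lesssim\ell^\nu b^2 .
\end{equation}
A pair of sites contributes at most a constant times $b\,\mathrm{Prob}(|\phi_{\bs r}-\phi_{\bs r'}|\le4b)$. Since $|\phi_{\bs r}-h_{\bs r}|\le1$ and $\cV(R)\le b^2$, Chebyshev's inequality gives
\begin{equation}
\mathrm{Prob}(|\phi_{\bs r}-\phi_{\bs r'}|\le4b)\lesssim\min\Bigl\{1,\frac{b^2}{|\bs s\cdot(\bs r-\bs r')|^2}\Bigr\}.
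\end{equation}
The sum of the right side over $\bs r'$ on a line in a lattice direction $\bs e$ with $\bs s\cdot\bs e\ne0$ is $\lesssim b$. There are $O(\ell)$ such lines and $O(\ell^2)$ sites $\bs r$. This proves \eq{eq:norm} with $\nu=3$.

For axial states we use reflection positivity, a known tool for dimer models~\cite{heilmann,taggi}, which we verify here at fixed flux. Let $\theta$ be the reflection $x\to1-x$ followed by the reversal of all arrows. On a torus with $W_y=0$, condition on the arrows that cross the two mirror lines. These are invariant under $\theta$ and determine $W_x$. Condition also on the vertical flux through a fixed horizontal cut of the right half. The left half carries the opposite flux through this cut, and $\theta$ reverses vertical flux. The right half and the image of the left half are therefore independent and uniform on the same set. Hence $\av{A\cdot(A\circ\theta)}\ge0$ for each real function $A$ of the arrows that touch the right half. For local $A$, this inequality passes to the limit $L\to\infty$.

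Normalize the height to zero on a face cut by the mirror. Then $\theta$ preserves the heights and levels of mirrored positions. It reverses the corner charges, because the reflection, the reversal of the arrows and the exchange of the sublattices each contribute a sign. For an interval $I$ of columns, let $F_I$ be $F_\gamma$ with $\alpha(x)$ replaced by the indicator of $I$. If $I$ and $I'$ are adjacent mirror images, then $F_{I'}=-F_I\circ\theta$. Their cross term is thus nonpositive, and
\begin{equation}
\|F_{I\cup I'}\|_*^2\le2\|F_I\|_*^2 .
\end{equation}
For a single column, the pair estimate gives $\|F_I\|_*^2\lesssim\ell b^2$. By translation invariance and repeated doubling, $\|F_I\|_*^2\lesssim\ell^2b^2$ for $4\ell$ columns. As $F_\gamma$ is an average of such terms, it obeys the same bound. The argument applies equally to $\gamma'$, which proves \eq{eq:norm} with $\nu=2$.

\textit{(ii) Relaxation rate.} An in-layer flip changes both the function $F_\gamma$ and the reference height $\bar h$. By \eq{eq:flip}, the first change is a translate of $\gamma(\cdot/b)$ times $\sum_{\bs r}\chi_{\bs r}\Delta C_{\bs r}=O(1/\ell)$. Its square integrates to $O(b/\ell^2)$, and it occurs for $O(\ell^2)$ plaquettes. The second change shifts the argument of $F_\gamma$ by $O(R^{-2})$. It contributes $O(R^{-4}b^{-2})\|F_{\gamma'}\|_*^2$ for each of $O(R^2)$ plaquettes. Therefore
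\begin{equation}
\int da\,\cE(\Psi_a)\lesssim b+\ell^\nu/R^2 .
\end{equation}
By Markov's inequality on the interval $|a|\le|\bs w|\ell/2$, some $a$ satisfies both upper bounds in \eq{eq:slow}.

\textit{(iii) Overlap.} The trit at $\bs f$ preserves the measure and reverses $\tau_{\bs f}$, so $\av{\tau_{\bs f}\Psi_a}=-\frac12\av{\tau_{\bs f}\Delta\Psi_a}$. The accompanying shift of $\bar h$ changes $\Psi_a$ by $O(\ell^2/bR^2)=O(1/b)$. With $\phi$ the level of the trit, \eq{eq:trit} gives
\begin{equation}
\av{\tau_{\bs f}\Psi_a}=\frac12\Bigl\langle\tau_{\bs f}^2\,\gamma\Bigl(\frac{\phi-\bar h-a}{b}\Bigr)\Bigr\rangle+O(1/b).
\end{equation}
The box is centered at the origin, so $\bar h$ equals the mean of $u$ over the box, and $\|u_{\bs f}-\bar h\|^2\le\cV(R)$. The factor $\gamma$ equals one unless $|u_{\bs f}-\bar h|>b-2$, which has probability at most $\cV(R)/(b-2)^2$. For large $\Lambda$, the overlap is thus at least $\rho/4$. This completes the proof.

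\textit{Remark:} If the charges of the tubes have extensive variance, the right side of \eq{eq:norm} can be replaced by $\ell^2b$. Under this hypothesis, the same steps with $\ell=R\approx\sqrt T$ give $\|\Psi\|^2\lesssim\ell b$ and $\cE(\Psi)\lesssim b/\ell$. For logarithmic roughness, it follows that $X_\tau\gtrsim\sqrt{T/\ln T}$ for any direction of the flux.

\section{Proof of Eqs.~(\ref{eq:rough}) and (\ref{eq:main})}\label{app:main}
Let $S_j$ be the sum of the spectral measures of $j_x-w_x$ and $j_y-w_y$, and define
\begin{equation}
\lambda(\bs k)=\sum_\alpha|e^{ik_\alpha}-1|^2,\qquad\tilde m=\frac1{\lambda+R^{-2}},\qquad M=\int\tilde m\,dS_j .
\end{equation}
Since $\bs j-\bs w$ is the rotated gradient of $u$,
\begin{equation}
\av{(u_{\bs f}-u_{\bs 0})^2}\le|\bs f|^2S_j(\{0\})+\int_{\bs k\ne0}\frac{|e^{i\bs k\cdot\bs f}-1|^2}{\lambda}\,dS_j ,
\end{equation}
and hence $\cV(R)\lesssim M$.

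We apply \eq{eq:var}, summed over components, to $F_\alpha=\sum_{\bs r}m_{\bs r}[j_\alpha(\bs r)-w_\alpha]$. The overlap is $M$ and the squared norm is at most $R^2M$. A flip changes $\bs j$ by the circulation around one face, so $\sum_\alpha\cE(F_\alpha)\lesssim\int\lambda\tilde m^2\,d^2k\lesssim\ln R$. Thus
\begin{equation}
M^2\lesssim X_j\,\bigl(R^2M/T+\ln R\bigr),
\end{equation}
which implies \eq{eq:rough}.

If the state is not homogeneous, then $S_j(\{0\})>0$ and $M\ge R^2S_j(\{0\})$. Letting $R\to\infty$ gives $X_j\gtrsim T$, so \eq{eq:main} holds.

For a homogeneous state, we set
\begin{equation}
b^4=\Lambda'(1+X_j)\ln T,\qquad R=\sqrt T/b,
\end{equation}
with a large constant $\Lambda'$. If $b^4>T/64$, then \eq{eq:main} holds trivially. Otherwise, \eq{eq:rough} gives $1+\cV(R)\lesssim b^2/\sqrt{\Lambda'}$. Let $\ell$ be the largest power of two that does not exceed $b\,(T/b^4)^{1/\nu}$. Then $b\le\ell\le R$, so the claim of Appendix~\ref{app:Psi} applies once $\Lambda'$ is large enough. Since $\ell^\nu\le T/b$, both $\|\Psi\|^2/T$ and $\cE(\Psi)$ are $\lesssim b/\ell$. Equation~(\ref{eq:var}) now yields
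\begin{equation}
X_\tau\gtrsim\ell/b\gtrsim(T/b^4)^{1/\nu},
\end{equation}
which is \eq{eq:main}.

\section{Proof of Eqs.~(\ref{eq:N}) and (\ref{eq:life})}\label{app:life}
Let $\bar N$ and $\bar h$ be the averages of $N_{\bs f'}$ and $h_{\bs f'}$ over the $\Omega\gtrsim R^2$ faces with $|\bs f'-\bs f|_\infty\le R$. The difference $N_{\bs f}-\bar N$ is the change of the local observable $h_{\bs f}-\bar h$. By stationarity, its norm is at most $2\sqrt{\cV(R)}$. It remains to bound $\bar N$. Let $\sigma_p\in\{0,\pm1\}$ be the height change produced by $\hat U_p$.

For the Hamiltonian, the current of $\bar N$ is a sum of $2\Omega$ mutually orthogonal operators of norm at most $|J|/\Omega$, one for each in-layer plaquette. Hence $\|\bar N\|^2\le2J^2t^2/\Omega$.

For the automaton, $\sigma_p$ is odd under $\hat U_p$ and invariant under the other gates of its layer. The $\sigma_p$ of a layer are therefore orthogonal. The triangle inequality over $qt$ layers gives $\|\bar N\|^2\le2q^2t^2/\Omega$.

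For the stochastic evolution, we use the forward--backward decomposition of Ref.~\cite{lyons}. The variable $\bar N$ is the time integral of its drift plus a martingale $\mathcal M$ of variance at most $2t/\Omega$. Time reversal preserves the law of the process and the integrated drift, but reverses $\bar N$. Thus $\bar N=(\mathcal M-\mathcal M^{\rm rev})/2$ and $\|\bar N\|^2\le2t/\Omega$. This proves \eq{eq:N}.

Finally, one layer of the automaton changes $\Pi$ by at most $2\pi|\Pi|\,|\sum_p\sigma_p|/(nL^2)$. As $|\Pi|$ is invariant under every flip, the same orthogonality bounds the squared norm of this change by $2\|\Pi\|^2/t_*$. Hence $\|\Pi(t)-\Pi(0)\|^2\le2q^2t^2\|\Pi\|^2/t_*$, which is the last line of \eq{eq:life}.

\begin{thebibliography}{99}
\bibitem{sala} P. Sala, T. Rakovszky, R. Verresen, M. Knap, and F. Pollmann, Phys. Rev. X \textbf{10}, 011047 (2020).
\bibitem{khemani} V. Khemani, M. Hermele, and R. Nandkishore, Phys. Rev. B \textbf{101}, 174204 (2020).
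\bibitem{gromov} A. Gromov, A. Lucas, and R. M. Nandkishore, Phys. Rev. Research \textbf{2}, 033124 (2020).
\bibitem{fpk} J. Feldmeier, F. Pollmann, and M. Knap, \textit{Emergent fracton dynamics in a non-planar dimer model}, arXiv:2011.10055.
\bibitem{freedman} M. Freedman, M. B. Hastings, C. Nayak, and X.-L. Qi, Phys. Rev. B \textbf{84}, 245119 (2011).
\bibitem{bednik} G. Bednik, Phys. Rev. B \textbf{100}, 024420 (2019).
\bibitem{tracer} J. Feldmeier, W. Witczak-Krempa, and M. Knap, \textit{Emergent tracer dynamics in constrained quantum systems}, arXiv:2205.07901.
\bibitem{steinegger} J. Steinegger, D. Banerjee, E. Huffman, and L. Rammelm\"uller, \textit{Geometric fragmentation and anomalous thermalization in cubic dimer model}, arXiv:2508.03802.
\bibitem{lehmann} J. Lehmann, P. Sala, F. Pollmann, and T. Rakovszky, \textit{Fragmentation-induced localization and boundary charges in dimensions two and above}, arXiv:2208.12260.
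\bibitem{stahl} C. Stahl, R. Nandkishore, and O. Hart, \textit{Topologically stable ergodicity breaking from emergent higher-form symmetries in generalized quantum loop models}, arXiv:2304.04792.
\bibitem{milet} P. H. Milet and N. C. Saldanha, \textit{Flip invariance for domino tilings of three-dimensional regions with two floors}, arXiv:1404.6509.
\bibitem{spohn} H. Spohn, \textit{Large Scale Dynamics of Interacting Particles} (Springer, 1991).
\bibitem{yau} H.-T. Yau, \textit{$(\log t)^{2/3}$ law of the two dimensional asymmetric simple exclusion process}, arXiv:math-ph/0201057.
\bibitem{dai} Z. Dai and A. Nahum, \textit{Quantum criticality of loops with topologically constrained dynamics}, arXiv:1910.01136.
\bibitem{henley} C. L. Henley, J. Stat. Phys. \textbf{89}, 483 (1997).
\bibitem{ew} S. F. Edwards and D. R. Wilkinson, Proc. R. Soc. Lond. A \textbf{381}, 17 (1982).
\bibitem{lizana} L. Lizana, T. Ambj\"ornsson, and M. A. Lomholt, \textit{Tracer particles in two-dimensional elastic networks diffuse logarithmically slow}, arXiv:1607.00493.
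\bibitem{kos} R. Kenyon, A. Okounkov, and S. Sheffield, Ann. Math. \textbf{163}, 1019 (2006).
\bibitem{csw} N. Chandgotia, S. Sheffield, and C. Wolfram, \textit{Large deviations for the 3D dimer model}, arXiv:2304.08468.
\bibitem{heilmann} O. J. Heilmann and E. H. Lieb, J. Stat. Phys. \textbf{20}, 679 (1979).
\bibitem{taggi} L. Taggi, Commun. Pure Appl. Math. \textbf{75}, 1183 (2022).
\bibitem{lyons} T. J. Lyons and W. Zheng, Ast\'erisque \textbf{157--158}, 249 (1988).
\end{thebibliography}
\end{document}
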